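\documentclass{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[T2A,T1]{fontenc}
\usepackage[russian,english]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}

\def\BC{{\mathbb{C}}}
\def\BK{{\mathbb{K}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CS{{\mathcal{S}}}
\def\CV{{\mathcal{V}}}
\def\oCS{\mathring{\CS}}
\def\fm{{\mathfrak{m}}}
\def\bn{{\boldsymbol{n}}}
\def\ph{\varphi}
\def\oij{\overrightarrow{ij}}
\def\oji{\overrightarrow{ji}}
\def\sym{\mathrm{sym}}
\def\Sym{\mathrm{Sym}}
\def\Alt{\mathrm{Alt}}
\def\sgn{\mathrm{sgn}}
\def\hard{\foreignlanguage{russian}{Ъ}}

\begin{document}

\title{Wheel conditions and spherical generation}
\author{Claude}
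\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Negu\c{t}'s theorem that the shuffle algebra of a doubled quiver, cut out by the 3-variable wheel conditions, is generated by Laurent polynomials in one variable. The argument singles out one variable and inducts on the length of a geometric progression ending there. It needs only unique factorization of Laurent polynomials, and it treats generic parameters, specialized parameters and twisted shuffle products at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $Q$ be a finite quiver with vertices $I$ and edges $E$, possibly with loops and multiple edges. Let $\BK$ be a field of characteristic 0, with non-zero elements $q$ and $\{t_e\}_{e \in E}$. These data determine a Feigin--Odesskii shuffle product (\cite{FO}) on:
$$
\CV = \bigoplus_{\bn = (n_i)_{i \in I} \in \BN^I} \BK[z_{i1}^{\pm 1},\dots,z_{in_i}^{\pm 1}]_{i \in I}^{\sym}
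$$
We will compare two subspaces of $\CV$, both defined in Section \ref{sec:shuffle}. The shuffle algebra $\CS$ consists of the elements that satisfy the wheel conditions, while the spherical subalgebra $\oCS$ is generated by the Laurent polynomials in one variable. The main theorem of \cite{Wheel} is the following.

\begin{theorem}
\label{thm:intro}
\emph{(\cite[Theorem 1.2]{Wheel})} If $q$ and $\{t_e\}_{e \in E}$ are independent indeterminates and $\BK = \BQ(q,t_e)_{e \in E}$, then $\oCS = \CS$.
\end{theorem}

\noindent In \cite{Wheel}, this is combined with results of \cite{VV, Zhao} to identify $\CS$ with the localized $K$-theoretic Hall algebra of $Q$. Our purpose is to give a simpler, self-contained proof.

\subsection{}
Several applications require special values of the parameters. The \textbf{tripled quiver} has vertex set $I$ and the following weighted arrows: for every edge $e = \oij$, an arrow $i \to j$ of weight $t_e$ and an arrow $j \to i$ of weight $q/t_e$; and at every vertex, an extra loop of weight $q$. The weight of a path is the product of the weights of its arrows. Our only hypothesis will be:
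\begin{equation}
\label{eqn:assumption}
\text{no closed path of positive length in the tripled quiver has weight } 1
\end{equation}

\begin{theorem}
\label{thm:main}
If \eqref{eqn:assumption} holds, then $\oCS = \CS$.
\end{theorem}

\noindent This contains Theorem \ref{thm:intro}, since every weight has positive degree if we set $\deg q = 2$ and $\deg t_e = 1$. It also contains \cite[Theorem 1.4]{Wheel}, which is proved under Assumption \hard: there is a field homomorphism $\rho : \BK \to \BC$ such that $|\rho(q)| < |\rho(t_e)| < 1$ for all $e$. Indeed, $\rho$ then sends every weight into the open unit disk. The relaxed form of Assumption \hard{} in \cite[Subsection 2.1]{JN1} implies \eqref{eqn:assumption} as well.

\subsection{}
Let us recall the earlier approaches. The proof in \cite{Wheel} constructs a pairing by contour integrals, and then uses the combinatorics of words to split it into finite-dimensional blocks. This method was extended to arbitrary shuffle products in \cite{Arbitrary}. The rational analogue of the theorem was recently proved by Muthiah--Weekes (\cite{MW}), using Coulomb branches, and by Jindal--Negu\c{t} (\cite{JN2}).

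The latter work is the closest to ours. It rests on \cite[Theorem 2.6]{JN1}, which generalizes \cite[Proposition 3.9]{Integral}. One filters the shuffle algebra by $I$-tuples of partitions, breaking all the variables into geometric progressions, and computes the multiplicities of the linear factors of each such specialization. This yields a family of generators in all degrees $\bn$, and a further argument shows that these are spherical. That route also describes an integral form of $\CS$, which ours does not.

\subsection{}
Our proof has no pairing, words, partitions or auxiliary generators. After multiplying by the Vandermonde determinant, the theorem says that certain antisymmetric polynomials $P$ lie in an explicit ideal $J$. We single out a variable $z_1$, and restrict $P$ to the longest progression $q^{1-k}z_1, \dots, q^{-1}z_1, z_1$ on which it does not vanish. The restriction is divisible by all the factors that the shuffle product would place between this progression and the other variables, except for those contributed by $z_1$. These we supply by multiplying $P$ with a polynomial $U_1$. Induction on the number of variables then lets us decrease $k$ by subtracting an element of $J$. Hence a power of $U_1$ multiplies $P$ into $J$, and we conclude because $U_1$ and its analogues for the other variables have no common zero.

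Specializing to geometric progressions is a standard technique (see \cite{FHHSY, Shuf}), and the divisibility that the wheel conditions force along a progression already appears in \cite[Section 5]{Wheel}. The observation that the spherical subalgebra is an ideal in each degree, governed by cycles among the zeroes of the shuffle kernel, can be found in \cite{Arbitrary}. Removing one progression with an extremal endpoint was suggested by the ordering of segments in \cite{Z}. What we believe to be new is to invert $U_1$ and give up symmetry in $z_1$, which replaces the filtration by partitions with an induction on one integer.

\subsection{}
The paper is organized as follows.

\begin{itemize}[leftmargin=*]
\item Section \ref{sec:shuffle} contains the definitions, and restates Theorem \ref{thm:main} in terms of $J$.
\item Section \ref{sec:proof} contains the proof.
\item Section \ref{sec:twists} treats twisted and rational shuffle products.
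\end{itemize}

\section{The shuffle algebra as an ideal}
\label{sec:shuffle}

\subsection{}
We assume \eqref{eqn:assumption} throughout. For $i,j \in I$, consider the multiset:
$$
T_{ij} = \{t_e\}_{e = \oij \in E} \sqcup \{q/t_e\}_{e = \oji \in E}
$$
so that $t \mapsto q/t$ is a bijection $T_{ij} \to T_{ji}$. Let:
\begin{equation}
\label{eqn:zeta}
\zeta_{ij}(x) = \left( \frac {1-xq^{-1}}{1-x} \right)^{\delta_{ij}} \prod_{t \in T_{ij}} (1-tx)
\end{equation}
We say that $z_{ia}$ has \textbf{color} $i$. The summand $\CV_{\bn} \subset \CV$ consists of the Laurent polynomials in $n_i$ variables of each color $i$ that are symmetric in the variables of each color. The shuffle product of $R \in \CV_{\bn}$ and $R' \in \CV_{\bn'}$ is:
$$
R * R' = \Sym \left[ \frac {R(z_{ia})_{a \leq n_i} \, R'(z_{jb})_{b > n_j}}{\prod_{i \in I} n_i! \, n_i'!} \prod_{i,j \in I} \ \prod_{a = 1}^{n_i} \ \prod_{b = n_j+1}^{n_j+n_j'} \zeta_{ij} \left( \frac {z_{ia}}{z_{jb}} \right) \right]
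$$
where $\Sym$ is the sum over all color-preserving permutations of the variables.

\begin{definition}
\label{def:shuffle}
Let $\oCS \subset \CV$ be the unital subalgebra generated by the one-variable elements $\{z_{i1}^d\}_{i \in I, d \in \BZ}$. Let $\CS \subset \CV$ be the graded subspace of those $R$ such that:
\begin{equation}
\label{eqn:wheel}
\prod_{t \in T_{ij}} (z_{jb} - t z_{i1}) \quad \text{divides} \quad R \Big|_{z_{i2} = qz_{i1}}
\end{equation}
whenever $z_{i1}, z_{i2}, z_{jb}$ are three distinct variables of $R$.
\end{definition}

\noindent This is \cite[Definition 5.2]{Wheel}. If no $T_{ij}$ has repeated elements, as in Theorem \ref{thm:intro}, then \eqref{eqn:wheel} just says that $R$ vanishes when $z_{i2} = qz_{i1}$ and $z_{jb} = tz_{i1}$, for every $t \in T_{ij}$. These are the usual 3-variable wheel conditions.

\begin{lemma}
\label{lem:parameters}
For all $i,j \in I$:
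\begin{enumerate}[label=\emph{(\alph*)}]
\item $q$ is not a root of unity;
\item no element of $T_{ii}$ is an integer power of $q$;
\item $t' \neq q^r t$ for all $t,t' \in T_{ij}$ and all $r \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A failure would produce a closed path of weight 1. In (a), it is a power of the extra loop. In (b), if $t = q^r$, its weight is $t \cdot q^{-r}$ for $r \leq 0$ and $(q/t) \cdot q^{r-1}$ for $r \geq 1$. In (c), its weight is $t \cdot (q/t') \cdot q^{r-1}$.
\end{proof}

\subsection{}
Fix $\bn$, and rename the variables of $\CV_{\bn}$ as $z_1,\dots,z_n$, with colors $i_1,\dots,i_n$. Let:
$$
A = \BK[z_1^{\pm 1},\dots,z_n^{\pm 1}]
$$
and let $W$ be the group of color-preserving permutations, acting by $w(z_a) = z_{w(a)}$. Given a subgroup of $W$, we call $P \in A$ \textbf{antisymmetric} under it if $w(P) = \sgn(w) P$ for all $w$ in the subgroup. We write $f \doteq g$ if $f/g$ is a unit of $A$, that is, a non-zero scalar times a monomial. For $a \neq b$, set:
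$$
D_{ab} = \prod_{t \in T_{i_ai_b}} (z_b - tz_a), \qquad L_{ab} = (z_a - qz_b)^{\delta_{i_ai_b}} D_{ab}
$$
Thus $L_{ab}$ is the numerator of $\zeta_{i_ai_b}(z_a/z_b)$, up to a unit.

\begin{definition}
Let $J \subset A$ be the ideal generated by the products:
$$
L_{\prec} = \prod_{a \prec b} L_{ab}
$$
as $\prec$ runs over the total orders on $\{1,\dots,n\}$. An element $P \in A$, not necessarily symmetric, is said to satisfy the \textbf{wheel conditions} if:
\begin{equation}
\label{eqn:wheel 2}
D_{ac} \quad \text{divides} \quad P \Big|_{z_b = qz_a}
\end{equation}
for all distinct $a,b,c$ such that $i_a = i_b$.
\end{definition}

\noindent Note that $J$ is stable under $W$, and that the solutions of \eqref{eqn:wheel 2} form an ideal.

\begin{lemma}
\label{lem:easy}
Every element of $J$ satisfies the wheel conditions.
\end{lemma}

\begin{proof}
It is enough to check \eqref{eqn:wheel 2} for $L_{\prec}$. At least one of $b \prec a$, $a \prec c$, $c \prec b$ holds, so $L_{\prec}$ is a multiple of $z_b - qz_a$, of $D_{ac}$, or of $D_{cb}$. The first two cases are clear. In the third, the bijection $t \mapsto q/t$ shows that $D_{cb}|_{z_b = qz_a} \doteq D_{ac}$.
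\end{proof}

\begin{lemma}
\label{lem:dictionary}
Let $\Delta = \prod_{a<b, \ i_a = i_b} (z_a-z_b)$. For any $R \in \CV_{\bn}$, we have:
\begin{align*}
R \in \oCS \quad &\Leftrightarrow \quad R\Delta \in J \\
R \in \CS \quad &\Leftrightarrow \quad R\Delta \text{ satisfies the wheel conditions}
\end{align*}
\end{lemma}

\begin{proof}
The shuffle products of generators that lie in $\CV_{\bn}$ are the elements:
$$
\Sym \left[ z_1^{d_1} \cdots z_n^{d_n} \prod_{a \prec b} \zeta_{i_ai_b} \left( \frac {z_a}{z_b} \right) \right]
$$
for all total orders $\prec$ and all $d_1,\dots,d_n \in \BZ$. Since:
\begin{equation}
\label{eqn:zeta and l}
\prod_{a \prec b} \zeta_{i_ai_b} \left( \frac {z_a}{z_b} \right) \doteq \frac {L_{\prec}}{\Delta}
\end{equation}
their span is $\Alt(J)/\Delta$, where $\Alt = \sum_{w \in W} \sgn(w) w$. The first equivalence follows, because $\Alt(J) \subset J$ and $\Alt(R\Delta) = |W| \cdot R\Delta$.

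By symmetry, $R \in \CS$ if and only if $R$ satisfies \eqref{eqn:wheel 2}. So for the second equivalence, it suffices that $\Delta|_{z_b = qz_a}$ be non-zero and coprime to $D_{ac}$. It is non-zero because $q \neq 1$. Its only factors involving both $z_a$ and $z_c$ are $z_c - z_a$ and $z_c - qz_a$, which occur only if $i_c = i_a$. These do not divide $D_{ac}$, by Lemma \ref{lem:parameters}(b).
\end{proof}

\noindent Lemmas \ref{lem:easy} and \ref{lem:dictionary} show that $\oCS \subseteq \CS$. They also reduce the opposite inclusion, and with it Theorem \ref{thm:main}, to the following statement.

\begin{proposition}
\label{prop:main}
If $P \in A$ is antisymmetric under $W$ and satisfies the wheel conditions, then $P \in J$.
\end{proposition}

\section{Geometric progressions and the proof of the main theorem}
\label{sec:proof}

\subsection{}
We prove Proposition \ref{prop:main} by induction on $n$. If $n = 0$, then $J$ contains the empty product, so $J = A = \BK$. From now on, assume that $n \geq 1$ and that the Proposition holds for fewer than $n$ variables, of any colors. Define:
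$$
U_a = \prod_{b \neq a} D_{ab}, \qquad \forall a \in \{1,\dots,n\}
$$

\begin{lemma}
\label{lem:cover}
No maximal ideal $\fm \subset A$ contains all of $U_1,\dots,U_n$.
\end{lemma}

\begin{proof}
Otherwise, for every $a$ there exist $f(a) \neq a$ and $\tau_a \in T_{i_a i_{f(a)}}$ such that $z_{f(a)} \equiv \tau_a z_a$ modulo $\fm$. The self-map $f$ of $\{1,\dots,n\}$ has a periodic point $a$. Going around its orbit gives $(1-\tau)z_a \in \fm$, where $\tau$ is the weight of a closed path. But $(1-\tau)z_a$ is a unit, by \eqref{eqn:assumption}.
\end{proof}

\subsection{}
It is therefore enough to show that, for each $a$, some power of $U_a$ multiplies $P$ into $J$. Indeed, the ideal $\{g \in A \mid gP \in J\}$ then lies in no maximal ideal, so it contains 1. We renumber the variables so that $a = 1$, and so that the variables of color $i_1$ are $z_1,\dots,z_m$.

For $1 \leq k \leq m$, let $W_k \subset W$ be the subgroup that fixes each of $1,\dots,k$. Let $\ph_k : A \to A$ be the substitution:
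$$
\ph_k(z_s) = q^{1-s}z_1 \quad \text{for } s \leq k, \qquad \ph_k(z_c) = z_c \quad \text{for } c > k
$$
In particular, $\ph_1$ is the identity. We also set $\ph_{m+1} = 0$.

\begin{claim}
\label{claim:main}
Let $1 \leq k \leq m$. Suppose that $F \in A$ is antisymmetric under $W_1$, satisfies the wheel conditions, and has $\ph_{k+1}(F) = 0$. Then there exists $F' \in J$, antisymmetric under $W_1$, such that $\ph_k(U_1F - F') = 0$.
\end{claim}

\begin{proof}[Proof of Proposition \ref{prop:main}, given Claim \ref{claim:main}]
In the situation of the Claim, the polynomial $U_1F - F'$ is antisymmetric under $W_1$, because $U_1$ is $W_1$-invariant. It satisfies the wheel conditions by Lemma \ref{lem:easy}, and it is killed by $\ph_k$. Starting from $F = P$, we may thus replace $F$ by $U_1F - F'$ successively for $k = m, m-1, \dots, 1$. The result is congruent to $U_1^m P$ modulo $J$. It is also killed by $\ph_1 = \mathrm{Id}$, so $U_1^m P \in J$.
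\end{proof}

\begin{proof}[Proof of Claim \ref{claim:main}]
Consider the $W_k$-invariant polynomial:
\begin{equation}
\label{eqn:m}
M = \prod_{1 \leq r < s \leq k} L_{sr} \prod_{1 \leq s \leq k < c \leq n} L_{sc}
\end{equation}
If $\prec$ is a total order that begins with $k \prec k-1 \prec \dots \prec 1$, then $L_{\prec}$ is $M$ times the analogous product for the variables $z_{k+1},\dots,z_n$. Hence:
\begin{equation}
\label{eqn:mj}
M \cdot J' \subset J
\end{equation}
where $J' \subset \BK[z_{k+1}^{\pm 1},\dots,z_n^{\pm 1}]$ is the analogue of $J$ for those variables.

\medskip

\noindent \emph{Step 1: $\ph_k(M)$ divides $\ph_k(U_1F)$.} For $r < s \leq k$, the polynomial $\ph_k(L_{sr})$ is the product of $(q^{1-s}-q^{2-r})z_1$ and of $(q^{1-r} - tq^{1-s})z_1$ for $t \in T_{i_1i_1}$. It is a unit, by Lemma \ref{lem:parameters}(a),(b). Therefore:
\begin{equation}
\label{eqn:phi m}
\ph_k(M) \doteq \prod_{s \leq k < c \leq m} (z_c - q^{-s}z_1) \prod_{s \leq k < c \leq n} \ph_k(D_{sc})
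\end{equation}
where $\ph_k(D_{sc}) = \prod_{t \in T_{i_1i_c}} (z_c - tq^{1-s}z_1)$. By Lemma \ref{lem:parameters}, the factors displayed in \eqref{eqn:phi m} are pairwise coprime. So it suffices to check that each divides $\ph_k(U_1F)$:

\begin{itemize}[leftmargin=*]

\item for $z_c - q^{-s}z_1$ with $s < k$, note that $\ph_k(z_{s+1}) = q^{-s}z_1$, and that $F$ vanishes at $z_c = z_{s+1}$ by antisymmetry under $W_1$;

\item for $z_c - q^{-k}z_1$, the case $c = k+1$ is the hypothesis $\ph_{k+1}(F) = 0$, and the other values of $c \leq m$ follow because $\ph_k(F)$ is antisymmetric under $W_k$;

\item for $\ph_k(D_{sc})$ with $s > 1$, use the wheel condition \eqref{eqn:wheel 2} with $(a,b) = (s,s-1)$, noting that $\ph_k(z_{s-1}) = q\ph_k(z_s)$;

\item for $\ph_k(D_{1c})$, note that $D_{1c}$ divides $U_1$.

\end{itemize}

\noindent We may thus write:
\begin{equation}
\label{eqn:g}
\ph_k(U_1F) = \ph_k(M) \cdot G, \qquad G = \sum_{d \in \BZ} z_1^d \, G_d(z_{k+1},\dots,z_n)
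\end{equation}
for Laurent polynomials $G_d$, almost all of which are zero.

\medskip

\noindent \emph{Step 2: $MG \in J$.} The map $\ph_k$ commutes with $W_k$, and both $U_1$ and $M$ are $W_k$-invariant. So $G$, and hence every $G_d$, is antisymmetric under $W_k$.

Now take distinct $a,b,c > k$ with $i_a = i_b$. Applying $\ph_k$ to the wheel condition for $F$, we see that $D_{ac}$ divides:
$$
\ph_k(U_1F) \Big|_{z_b = qz_a} = \ph_k(M) \Big|_{z_b = qz_a} \cdot G \Big|_{z_b = qz_a}
$$
By \eqref{eqn:phi m}, the first factor on the right is a unit times a product of binomials that all involve $z_1$. It is therefore coprime to $D_{ac}$. So $D_{ac}$ divides $G|_{z_b = qz_a}$, and hence also every $G_d|_{z_b = qz_a}$.

The induction hypothesis for the $n-k$ variables $z_{k+1},\dots,z_n$ now gives $G_d \in J'$ for all $d$. By \eqref{eqn:mj}, we conclude that $MG \in J$.

\medskip

\noindent \emph{Step 3: antisymmetrization.} Define:
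$$
F' = \frac 1{|W_k|} \sum_{w \in W_1} \sgn(w) \, w(MG)
$$
This lies in $J$ and is antisymmetric under $W_1$. The terms with $w \in W_k$ contribute $MG$ in total, and $\ph_k(MG) = \ph_k(U_1F)$ by \eqref{eqn:g}. It remains to show that $\ph_k(w(M)) = 0$ for all $w \in W_1 \setminus W_k$.

Suppose that $w \in W_1$ and $\ph_k(w(M)) \neq 0$, and write $c_s = w^{-1}(s)$. For any $s < k$ we have $\ph_k(L_{s,s+1}) = 0$, so $L_{c_s c_{s+1}}$ cannot be among the factors in \eqref{eqn:m}. Those factors are the $L_{ab}$ such that $a \leq k$ and either $b < a$ or $b > k$. Thus:
$$
c_s \leq k \quad \Rightarrow \quad c_s < c_{s+1} \leq k
$$
As $c_1 = 1$, we obtain $1 = c_1 < \dots < c_k \leq k$. This forces $w \in W_k$.
\end{proof}

\noindent This completes the proof of Proposition \ref{prop:main}, and hence of Theorems \ref{thm:intro} and \ref{thm:main}.

\section{Twisted and rational shuffle products}
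\label{sec:twists}

\subsection{}
Suppose that we multiply each $\zeta_{ij}(x)$ by a non-zero scalar and an integer power of $x$. The functions $\zeta_{ij}$ entered the proof only through \eqref{eqn:zeta and l}, which is insensitive to this change. So Theorem \ref{thm:main} holds for all such twists of the shuffle product. This includes the twist:
$$
\zeta'_{ij}(x) = \left( \frac {1-xq^{-1}}{1-x} \right)^{\delta_{ij}} \prod_{e = \oij \in E} \left( \frac 1{t_e} - x \right) \prod_{e = \oji \in E} \left( 1 - \frac {t_e}{qx} \right)
$$
which is treated by a separate argument in \cite[Section 4]{Wheel}.

\subsection{}
The proof also applies to the rational shuffle algebra of \cite{JN2}. Here the weights $q$, $t_e$, $q/t_e$ become elements $\hbar$, $u_e$, $\hbar - u_e$ of $\BK$, weights are added along paths, and \eqref{eqn:assumption} says that no closed path of positive length has weight 0. Laurent polynomials are replaced by polynomials, $\zeta_{i_ai_b}(z_a/z_b)$ is replaced by $L_{ab}/(z_a-z_b)^{\delta_{i_ai_b}}$, where now:
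$$
D_{ab} = \prod_{u \in T_{i_ai_b}} (z_b - z_a - u), \qquad L_{ab} = (z_a - z_b - \hbar)^{\delta_{i_ai_b}} D_{ab}
$$
and every substitution $z_b = q^r z_a$ is replaced by $z_b = z_a + r\hbar$. The units that occurred above all become non-zero constants, so the same argument shows that $\CS$ is generated by $\{z_{i1}^d\}_{i \in I, d \geq 0}$. This recovers \cite[Theorem 1.2]{JN2}.

\end{document}
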